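\documentclass[11pt]{article}
\usepackage{amsthm,geometry,amssymb,amsmath,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newcommand{\ur}{\nu_{ur}}

\title{Tight bounds on uniquely restricted matchings\\ in subcubic graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A matching is uniquely restricted if it is the only perfect matching of the subgraph induced by its vertices.
F\"urst and Rautenbach showed that, with two exceptions, every connected subcubic graph of order $n$ and girth at least $5$ has such a matching with at least $(n-1)/3$ edges.
For cubic graphs of order at least $646$, we improve this to $23n/68$, which is best possible. More generally, we determine the asymptotically optimal bound for every edge density.
We also extend their theorem to all connected subcubic graphs, with a tight correction term in place of the girth condition.
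\end{abstract}

\section{Introduction}

All graphs are finite and simple, and $n(G)$ and $m(G)$ denote the order and the size of a graph $G$.
A matching $M$ is {\it uniquely restricted} if it is the only perfect matching of the subgraph induced by the set $V(M)$ of its vertices or, equivalently, if there is no $M$-alternating cycle.
This notion is due to Golumbic, Hirst, and Lewenstein \cite{ghl}, who showed that computing the largest size $\ur(G)$ of such a matching is NP-hard.

F\"urst and Rautenbach \cite{fr1} proved $\ur(G)\geq (n(G)-1)/\Delta$ for connected graphs of girth at least $5$ and maximum degree at most $\Delta$, where $\Delta\geq 4$. They conjectured that this remains true for $\Delta=3$, and also when triangles are allowed.
For subcubic graphs, F\"urst, Henning, and Rautenbach \cite{fhr} settled girth at least $7$. F\"urst and Rautenbach \cite{fr2} then obtained
\begin{equation}\label{old}
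\ur(G)\geq \frac{n(G)-1}{3}
\end{equation}
for all connected subcubic graphs of girth at least $5$ other than the Heawood graph $H_1$ and the Desargues graph $H_2$.
This bound is attained by trees, but it leaves open whether $1/3$ is the right constant for denser graphs, and in particular for cubic graphs. Our main result answers this question.

\begin{theorem}\label{t1}
Let $G$ be a connected subcubic graph of girth at least $5$. If $G$ is not cubic or $n(G)\geq 646$, then
\begin{equation}\label{new}
\ur(G)\geq \frac{15m(G)-11n(G)}{34}.
\end{equation}
In particular, if $G$ is cubic and $n(G)\geq 646$, then $\ur(G)\geq \frac{23}{68}n(G)$.
If $G$ is cubic of any order, then $\ur(G)\geq \frac{23n(G)-52}{68}$.
\end{theorem}

The last bound is attained by $H_2$. To see that (\ref{new}) is tight, let $G_8$ arise from $H_2$ by subdividing one edge twice. It has $22$ vertices, $32$ edges, and $\ur(G_8)=7$ \cite{fr2}.
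Take a connected subcubic graph $F$ of order $a$. Replace every edge by a copy of $G_8$, whose two vertices of degree $2$ are joined to the two ends of the edge. Then attach further copies of $G_8$ by bridges until all vertices of $F$ have degree $3$.
If $b$ copies are used, the resulting graph has girth $6$, order $n=a+22b$, size $m=3a+32b$, and
$$\ur\leq a+7b=\frac{15m-11n}{34}.$$
It is cubic whenever $F$ is, and the ratios $m/n$ obtained are dense in $[\frac{67}{45},\frac32]$.
If $F$ is a tree and some of the copies are contracted to single vertices, then (\ref{old}) holds with equality, and the ratios are dense in $[1,\frac{67}{45}]$.
Thus the maximum of (\ref{old}) and (\ref{new}) is asymptotically optimal for every edge density.

Our second result removes the girth condition from (\ref{old}).
A {\it doubled tree} arises from two copies of a tree of order at least $4$ with all degrees in $\{1,3\}$ by identifying corresponding leaves. The smallest one is $K_{2,3}$, and each contains an induced $4$-cycle.
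Let $t(G)$ be the maximum number of vertex-disjoint induced doubled trees in $G$.

\begin{theorem}\label{t2}
If $G$ is a connected subcubic graph other than $K_{3,3}$, the cube $Q_3$, $H_1$, and $H_2$, then
$$\ur(G)\geq \frac{n(G)-1-t(G)}{3}.$$
\end{theorem}

Using $K_{2,3}$ instead of $G_8$ in the construction with a tree $F$ gives equality for every value of $t(G)$; such examples appear in \cite{fr1}.
We also obtain the full conjecture from \cite{fr1}, up to its two known exceptions.

\begin{corollary}\label{cor}
Let $\Delta\geq 3$. If $G$ is a connected graph of maximum degree at most $\Delta$ without $4$-cycles, and $G$ is not $H_1$ or $H_2$, then $\ur(G)\geq (n(G)-1)/\Delta$.
\end{corollary}

Theorem \ref{t1} rests on a stronger bound for graphs in which every vertex can be left uncovered.
Call a uniquely restricted matching {\it optimal} if it has size $\ur(G)$.
A set $X$ of vertices is {\it avoidable} if $\ur(G-X)=\ur(G)$, and a vertex $v$ is {\it essential} if $\{v\}$ is not avoidable.
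A connected graph without essential vertices is {\it critical}.
The reduction to critical graphs is modelled on the proof of the Tutte--Berge formula from Gallai's lemma, cf.\ \cite{lp}.

A {\it bad pair} is a set of two vertices of degree $2$ that is not avoidable.
Let $V_i(G)$ be the set of vertices of degree $i$. For a connected subcubic graph $G$ and $X\subseteq V_2(G)$, let
\begin{align*}
s(G)&=3n(G)-2m(G),\\
f(G)&=3\ur(G)-n(G)+1,\\
p(G,X)&=26\,\ur(G)+2\,\ur\big(G[V_3(G)\cup X]\big)-8n(G)-m(G)+9,
\end{align*}
and let $p(G)=p(G,\emptyset)$. Note that $p(G)\leq p(G,X)\leq p(G)+2|X|$.
Finally, let $\epsilon(G)=2$ if $f(G)=1$ and $G$ is not bipartite, and let $\epsilon(G)=0$ otherwise.

\begin{theorem}\label{t3}
Let $G$ be a critical subcubic graph of girth at least $5$ that is not cubic and satisfies $f(G)\geq 1$.
\begin{enumerate}[(i)]
\item If $X$ is a bad pair, then $p(G)+p(G,X)\geq 10$. If, in addition, $f(G)=1$, then $G$ is bipartite and $X$ lies in one partite set.
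\item $p(G)\geq \epsilon(G)$.
\item $p(G,\{x\})\geq \epsilon(G)+1$ for every $x\in V_2(G)$ that is within distance $2$ of another vertex of $V_2(G)$.
\end{enumerate}
\end{theorem}

The second matching number in $p$ is what makes an induction possible. Deleting a vertex of degree $2$ with its neighbors typically removes three vertices and one matching edge, which gains nothing over (\ref{old}). However, it removes two edges from the second matching.

For a subgraph $L$ of $G$, we abbreviate $G-V(L)$ to $G-L$.

\section{Critical graphs and their barriers}

\begin{lemma}\label{l1}
Let $G$ be a graph.
\begin{enumerate}[(i)]
\item Every bridge has an essential end, and the neighbor of a vertex of degree $1$ is essential. In particular, a critical subcubic graph is $K_1$ or $2$-connected.
\item There is a set $A$, disjoint from all critical components of $G$, such that $\ur(G)=\ur(G-A)+|A|$ and all components of $G-A$ are critical.
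\item If $G'$ arises from $G$ by subdividing an edge twice, then $\ur(G')=\ur(G)+1$. If $G$ is critical, then so is $G'$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Let $xy$ be a bridge, and write $G-xy$ as a disjoint union of graphs $G_x$ and $G_y$ containing $x$ and $y$, respectively. An optimal matching missing $x$ or $y$ is a union of optimal matchings of $G_x$ and $G_y$. If neither end is essential, then we can combine an optimal matching of $G_x$ missing $x$, one of $G_y$ missing $y$, and the edge $xy$, which is a contradiction. If $x$ has degree $1$, then $xy$ can be added to any uniquely restricted matching missing $y$.

(ii) Delete essential vertices one at a time for as long as possible.

(iii) Let the edge $xy$ be replaced by the path $xaby$. The matchings of $G$ correspond naturally to the matchings of $G'$ that cover $a$ and $b$. This correspondence adds one edge, and it preserves alternating cycles and uncovered vertices. Any other uniquely restricted matching of $G'$ misses, say, $b$, and becomes one of $G-x$ when its edge at $x$, if any, is removed. This gives the equality. If $G$ is critical, then adding $xa$ to an optimal matching of $G$ missing $x$ shows that $b$ is not essential. The same holds for $a$.
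\end{proof}

A connected bipartite graph is {\it one-sided} if all its vertices of degree $2$ lie in one partite set.
We use the following facts about the nine graphs $\mathcal B=\{G_1,\ldots,G_9\}$ of \cite{fr2}, where $G_1$ is $K_4$ with every edge subdivided once. They are contained in Theorem 3, Table 1, and the definition of these graphs in that paper. The values $\ur(G_i)$ were found there by computer; we need no further computation.

\begin{theorem}[F\"urst and Rautenbach \cite{fr2}]\label{tfr}
If $L$ is a connected subcubic graph of girth at least $5$ that is not cubic, then $f(L)\geq 0$. The bridgeless graphs with equality are the following.
\begin{center}
\begin{tabular}{c|cccccccccc}
 &$K_1$&$G_1$&$G_2$&$G_3$&$G_4$&$G_5$&$G_6$&$G_7$&$G_8$&$G_9$\\ \hline
$n$&$1$&$10$&$13$&$16$&$19$&$16$&$19$&$19$&$22$&$25$\\
$s$&$3$&$6$&$3$&$6$&$3$&$2$&$3$&$3$&$2$&$3$
\end{tabular}
\end{center}
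All graphs in $\mathcal B$ are bipartite. In $G_5$ and $G_8$, the two vertices of degree $2$ are adjacent, and the other seven graphs are one-sided.
For $L\in\mathcal B$, every set of at most two vertices of degree $2$ is avoidable. So is every set of three such vertices, unless $L\in\{G_2,G_4\}$, or $L=G_1$ and the three vertices have a common neighbor.
\end{theorem}

For the rest of this section, let $G\neq K_1$ be a critical subcubic graph of girth at least $5$. Every non-empty set $T$ of vertices satisfies
\begin{equation}\label{crit}
\ur(G)\leq \ur(G-T)+|T|-1.
\end{equation}
A {\it barrier} is a set $S$ of at least two vertices that satisfies (\ref{crit}) with equality and for which all components of $G-S$ are critical. These components are the {\it pieces} of $S$.
By Lemma \ref{l1}(ii), every non-avoidable set $X$ of two vertices extends to a barrier that has all critical components of $G-X$ among its pieces.

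Fix a barrier $S$ and a piece $L$. Let $e(L)$ be the number of edges between $L$ and $S$, and call their ends in $L$ {\it terminals}.
Since $G$ is $2$-connected, $L$ has at least two neighbors in $S$.
The piece is {\it trivial} if it is $K_1$, {\it small} if $f(L)=0$, and {\it large} otherwise. In a non-trivial piece, every terminal has degree $2$ in $L$ and exactly one neighbor in $S$. We distinguish three special kinds of pieces.
\begin{itemize}
\item A {\it link} is a piece with $e(L)=2$ that is trivial or whose terminals form a bad pair of $L$. By Theorem \ref{tfr}, non-trivial links are large.
\item A {\it gadget} is any other piece with $e(L)=2$.
\item A {\it tripod} is a piece in $\mathcal B$ with $e(L)=3$.
\end{itemize}
Links, gadgets, and tripods are called {\it conducting}.

\begin{lemma}\label{l2}
Let $M$ be a matching such that $V(M)\cap S$ is independent, and such that edges of $M$ inside pieces cover terminals only in one-sided pieces. If an $M$-alternating cycle meets $S$ and is cut into segments at its vertices in $S$, then exactly one of the two end edges of each segment is in $M$.
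\end{lemma}
\begin{proof}
Every segment passes through a piece. If neither end edge is in $M$, then its interior is an odd path between two terminals covered inside the piece, which is impossible. Since exactly half of all end edges are in $M$, the statement follows.
\end{proof}

\begin{lemma}\label{l3}
\begin{enumerate}[(i)]
\item A piece $L$ in $\mathcal B$ is a gadget isomorphic to $G_5$ or $G_8$, a tripod isomorphic to $G_1$, $G_2$, or $G_4$, or a copy of $G_1$ or $G_3$ with $e(L)\geq 4$. Its non-terminal vertices of degree $2$ form an avoidable set of $L$.
\item The two neighbors of a gadget are not joined by a path that lies in the union of $S$ and the other conducting pieces and uses no edge of $G[S]$.
\item If there is a gadget, then there is an edge in $G[S]$, or a piece with $e(L)\geq 4$, or there are two non-conducting pieces with $e(L)=3$.
\item If $S$ is independent and all pieces are small, then there is no gadget, and $G$ is bipartite with $S$ in one partite set.
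\end{enumerate}
\end{lemma}
\begin{proof}
Let $L$ be a non-trivial piece, let $Y\subseteq V(G)\setminus V(L)$, and let $X$ be the set of terminals with a neighbor in $S\setminus Y$. Suppose that $X$ is avoidable in $L$, and that $|X|\leq 1$ or $L$ is one-sided. Then every neighbor $v\in S\setminus Y$ of $L$ is essential in $G-Y$.
Indeed, given a uniquely restricted matching of $G-Y$ missing $v$, replace its edges in $L$ by an optimal matching of $L$ missing $X$, and add an edge from $v$ to $X$. An alternating cycle would contain an odd path of $L$ between two vertices of $X$, so there is none.

(i) Taking $Y=\emptyset$ shows that the set of terminals of a non-trivial one-sided piece is not avoidable. Now both statements follow from Theorem \ref{tfr}. Here we use that, if three vertices of degree $2$ in $G_1$ have a common neighbor, then the other three do not.

The initial observation and Lemma \ref{l1}(i) also give the following.
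\begin{quote}
$(*)$ If $Y$ is disjoint from a conducting piece and contains one of its neighbors, then every neighbor of that piece in $S\setminus Y$ is essential in $G-Y$.
\end{quote}
From now on, let $L$ be a gadget with neighbors $v$ and $w$.

(ii) Using an optimal matching of $L$ missing both terminals and the edge from $v$ to $L$, we obtain $\ur(G)\geq \ur(L)+1+\ur(G-L-v)$.
Suppose that the path exists, and let $T$ be its set of vertices in $S$. Deleting them in order and using $(*)$ gives $\ur(G-L-v)=\ur(G-L-T)+|T|-1$. Hence $\ur(G)\geq \ur(G-T)+|T|$, contrary to (\ref{crit}).

(iii) Suppose not. By (ii) and $2$-connectivity, there is exactly one non-conducting piece $L'$, and $e(L')=3$. The graph $G-L'$ is connected, because each of its components sends at least two edges to $L'$. By (ii), $G-L'-L$ has two components. One of them sends just one edge to $L'$; let $z$ be its end in $L'$. The two edges leaving $L$ are bridges of $G-z$.
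Deleting the vertices of $S$ in a suitable order, we obtain from $(*)$ that
$$\ur(G-z-v)=\ur(G-z-S)+|S|-1=\ur(G).$$
In an optimal matching of $G-z-v$, replace the edges in $L$ by an optimal matching of $L$ missing both terminals, and add the edge from $v$ to $L$. The result is uniquely restricted, a contradiction.

(iv) Take an optimal matching of $G$ missing $v$. In every gadget in which a terminal is covered by an inner edge, replace the inner edges by an optimal matching missing both terminals. That terminal is then uncovered, so the matching remains optimal. Adding the edge from $v$ to $L$ must create an alternating cycle. Both end edges of its segment through $L$ are in the matching, contrary to (i) and Lemma \ref{l2}. So there is no gadget, and every piece is trivial or one-sided.
\end{proof}

\section{Proofs of Theorems \ref{t3} and \ref{t1}}

\begin{proof}[Proof of Theorem \ref{t3}]
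Let $G$ be a counterexample of least order. The theorem then applies to every large piece of a barrier of $G$.
Note that, in a graph with a bad pair, (i) implies $p\geq 3$ and hence (ii) and (iii).

Let $S$ be a barrier with $q$ pieces. Its {\it gain} is
$$g=f(G)-\sum_L f(L)=2|S|-2-q,$$
where the sum runs over the pieces.
The {\it objects} of $S$ are the pieces, the edges of $G[S]$, and the vertices in $S\cap V_2(G)$. Each object has a {\it size}, a {\it weight}, and a {\it value}. A piece $L$ has size $e=e(L)$, weight $2e-3$, and value
$$\sigma(L)=5e-9+\begin{cases}p(L)&\text{if $L$ is large,}\\ \frac16\big(3s(L)-n(L)-2\big)&\text{if $L$ is small.}\end{cases}$$
Edges have value $9$ and vertices have value $4$. Call a tripod {\it heavy} if it is $G_2$ or $G_4$. The following table defines the remaining sizes and weights, and lists the bounds given by Lemma \ref{l3}(i) and the choice of $G$.
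\begin{center}
\begin{tabular}{l|c|c|c}
object&size&weight&value at least\\ \hline
trivial link&$2$&$1$&$2$\\
large link&$2$&$1$&$4$\\
gadget&$2$&$1$&$-2$\\
heavy tripod&$3$&$3$&$4$\\
trivial piece of size $3$&$3$&$3$&$7$\\
any other piece&$e\geq 3$&$2e-3$&$5e-9$\\
edge&$2$&$4$&$9$\\
vertex&$1$&$2$&$4$
\end{tabular}
\end{center}
The sizes add up to $3|S|$, and the weights add up to $6|S|-3q=3g+6$.

Let $N$ be the set of vertices in $S$ that have a neighbor in a large piece or in a gadget. If some further vertex of $S$ has a neighbor in a heavy tripod, then we add one such vertex $z$, of our choice, to $N$.
Let $\Sigma$ be $2|N|$ plus the total value of all objects.

\begin{claim}\label{c1}
Let $X\subseteq S\cap V_2(G)$. Then $p(G,X)\geq \Sigma-17+2r$, where $r$ counts the edges of $G[S]$ that are not in $G[N]$ and the vertices of $S\cap V_2(G)$ that are not in $N\setminus X$.
\end{claim}
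\begin{proof}
Let $a=m(G[S])$ and $b=|S\cap V_2(G)|$. There is an independent set $N'\subseteq N\cap (V_3(G)\cup X)$ with $|N'|\geq |N|-a-b+r$. We form a matching $M$ in $G[V_3(G)\cup X]$ as follows.

In a large piece $L$, take an optimal matching of $L[V_3(L)]$. In a small gadget, take an optimal matching missing both terminals. In any other piece in $\mathcal B$, take an optimal matching missing the non-terminal vertices of degree $2$.
If $z\in N'$, then choose the matching in one heavy tripod adjacent to $z$ so that it misses the at most two neighbors of $z$, and match $z$ to one of them. Match every other vertex of $N'$ to a terminal of a large piece or a gadget.

An $M$-alternating cycle would have to meet $S$. By Lemma \ref{l2}, each of its segments enters a piece by an edge of $M$, and leaves it from a terminal covered inside that piece. Hence every segment starts at $z$. So there is only one segment, and it also ends at $z$, which our choice excludes. Thus $M$ is uniquely restricted.

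For a small piece, $28\ur(L)-8n(L)-m(L)+9=\frac16(3s(L)-n(L)-2)$.
Using $\ur(G)=\sum\ur(L)+|S|-1$ and $3|S|=\sum e(L)+2a+b$, we obtain
\begin{align*}
p(G,X)&\geq -17+18|S|-a+2|N'|+\sum_L\big(\sigma(L)-6e(L)\big)\\
&=-17+2|N'|+11a+6b+\sum_L\sigma(L)\ \geq\ \Sigma-17+2r.\qedhere
\end{align*}
\end{proof}

Let $h$, $k$, and $\ell$ be the numbers of gadgets, heavy tripods, and large links. Comparing each value with twice the weight gives
\begin{equation}\label{nog}
\Sigma\geq 6g+12-2k+2\ell+2|N|\qquad\text{if $h=0$.}
\end{equation}
By Lemma \ref{l3}(ii), the gadgets, viewed as edges between their neighbors, form a forest $F$ on $S$. Let $F$ have $c$ components. The objects other than gadgets have total size $3|S|-2h=h+3c$; let $\Sigma_0$ be their total value. If $h\geq 1$, then $|N|\geq h+1$, and so
\begin{equation}\label{withg}
\Sigma\geq \Sigma_0+2(|N|-h)\geq \Sigma_0+2\qquad\text{if $h\geq 1$.}
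\end{equation}

\begin{claim}\label{c2}
$G$ has no bad pair.
\end{claim}
\begin{proof}
It suffices to prove (i) for every bad pair $X=\{x,y\}$. Extend $X$ to a barrier $S$. The objects $x$ and $y$ have total weight $4$, so $g\geq 0$ and $k\leq g$. By Claim \ref{c1}, the inequality in (i) follows from
\begin{equation}\label{goal}
\Sigma+|X\setminus N|\geq 20.
\end{equation}

Let $h\geq 1$. By (\ref{withg}) and Lemma \ref{l3}(iii), inequality (\ref{goal}) holds unless the only objects besides gadgets are $x$, $y$, and one edge. In that case $h+3c=4$, so $h=1$ and $S=X$. By the girth condition the gadget is large, and $\Sigma\geq 4+8+9+1$.

Let $h=0$ and $g\geq 1$. By (\ref{nog}), inequality (\ref{goal}) holds unless $g=k=1$ and $\ell=0$. In that case, the total weight and size show that the remaining objects are two trivial links, and that $|S|=3$. The third vertex of $S$ has degree $3$, and is therefore adjacent to the tripod. Choosing it as $z$ gives (\ref{goal}).

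Let $g=0$. Then $S=X$, and there are two pieces, both of size $2$. They are links by Lemma \ref{l3}(ii), and they are not both trivial. If both are large, then (\ref{nog}) gives (\ref{goal}). Otherwise, let $L$ be the large link, and let $X'$ be its set of terminals. We have $\ur(G)=\ur(L)+1$ and $V_3(G)=V_3(L)\cup X'$. The two edges between $X$ and $X'$ can be added to any uniquely restricted matching of $L[V_3(L)]$. Hence
$$p(G)=p(L,X')-2\qquad\text{and}\qquad p(G,X)\geq p(L)+2,$$
and the inequality in (i) follows from that for $L$.

Finally, let $f(G)=1$, so that $g\leq 1$. If $g=0$, then we are in the last situation with $f(L)=1$, and the second statement of (i) follows from that for $L$. If $g=1$, then all pieces are small. An edge in $G[S]$ would force $S=X$ and a single piece, of size $2$, and so a cycle of length at most $4$. Thus Lemma \ref{l3}(iv) applies.
\end{proof}

It follows that (ii) or (iii) fails for $G$, and therefore
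\begin{equation}\label{low}
p(G)\leq\epsilon(G).
\end{equation}
Claims \ref{c3} to \ref{c6} concern an arbitrary barrier $S$ that has a link.

\begin{claim}\label{c3}
$h=0$.
\end{claim}
\begin{proof}
Suppose that $h\geq 1$. We first show that $\Sigma\geq 18$.
By Lemma \ref{l3}(ii), distinct neighbors of a link or a tripod lie in distinct components of $F$, so $c\geq 2$.
By Lemma \ref{l3}(iii) and the table, $\Sigma_0$ exceeds the total size $h+3c$ by at least $6$. This suffices if $c\geq 3$.

Let $c=2$. By Lemma \ref{l3}(ii), all links and tripods have the same two neighbors. So there is at most one trivial link. There is no tripod, since a link and a tripod would use five edges at these two vertices, and $G$ would have a bridge.
Apart from the gadgets and the trivial link, every object has value at least twice its size. If $d$ is their total surplus, then (\ref{withg}) gives $\Sigma\geq 2h+12+d$. We go through the cases of Lemma \ref{l3}(iii).
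\begin{itemize}
\item An edge has surplus $5$, which suffices.
\item A piece of size $e\geq 4$ has surplus at least $3e-9$. This suffices unless $h=1$ and $e=4$. Then $h+3c=7$, so the remaining object is a vertex, which has surplus $2$.
\item If there are two pieces of size $3$, then $h\geq 2$, and we may assume that $h=2$. Then $|S|=4$, and the only objects are these two pieces, the link, and the gadgets. If $N=S$, then (\ref{withg}) gives $2$ more. Otherwise, a vertex in $S\setminus N$ is adjacent to three trivial pieces, and $d\geq 2$.
\end{itemize}
Thus $\Sigma\geq 18$ and $p(G)\geq 1$. By (\ref{low}), we obtain $f(G)=1$.

By Lemma \ref{l3}(iii), the total weight is at least $6$. Equality would mean that the objects are a gadget, a link, and an edge, which gives $c=1$. Hence $g=1$, and all pieces are small. By Lemma \ref{l3}(iv), $G[S]$ has an edge.
Besides this edge, one gadget, and one link, there remain objects of total weight $3$.
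If none of them has size $3$, then there are five pieces of size $2$ and $|S|=4$, or three such pieces and $|S|=3$. No two of them have the same neighbors, by the girth condition and Lemma \ref{l3}(ii). Viewed as edges, they therefore form $K_4-e$ or $K_3$, contrary to Lemma \ref{l3}(ii).
So the remaining object is a piece of size $3$. Now $c=2$, so this piece is not a tripod and hence is trivial. We obtain $\Sigma\geq 2+9+2+7=20$ and $p(G)\geq 3$, contrary to (\ref{low}).
\end{proof}

\begin{claim}\label{c4}
$g\leq 0$.
\end{claim}
\begin{proof}
Suppose that $g\geq 1$. Since there is a link, $k\leq g+1$. We have $|N|\geq 1$ if $k\geq 1$, and $|N|\geq 2$ if there is a large piece. So (\ref{nog}) gives $\Sigma\geq 18$ and $p(G)\geq 1$, unless $g=1$, $k=2$, and all pieces are small.

In that case, the other objects are three trivial links, or a trivial link and a vertex. Accordingly, $s(G)=3$ and $n(G)\leq 45$, or $s(G)=2$ and $n(G)\leq 42$. Claim \ref{c2} gives $\ur(G[V_3(G)])\geq \ur(G)-1$. As $\ur(G)=n(G)/3$, we again obtain
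$$p(G)\geq 7-\frac{n(G)-3s(G)}{6}\geq 1.$$

By (\ref{low}), $\epsilon(G)=2$. Hence $g=1$, all pieces are small, and $G[S]$ has an edge by Lemma \ref{l3}(iv). It follows that $|N|=k\leq 1$, so $\Sigma\geq 18$ and $r\geq 1$ in Claim \ref{c1}. This gives $p(G)\geq 3$, contrary to (\ref{low}).
\end{proof}

\begin{claim}\label{c5}
If $g=0$, then all links are trivial.
\end{claim}
\begin{proof}
Suppose that $g=0$ and that $L$ is a large link. We first show that $\epsilon(G)=0$. If $f(G)=1$, then $L$ is the only large piece, and by (i) it is bipartite with both terminals in one partite set. An edge in $G[S]$ would force $|S|=2$ and a trivial link, and so a triangle. Hence $S$ is independent, and $G$ is bipartite.

It remains to show that $p(G)\geq 1$. Since $k\leq 1$ and $|N|\geq 2$, this follows from (\ref{nog}) unless $k=\ell=1$. Then the remaining objects are two trivial links or one vertex.
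In the first case $|S|=3$, and the vertex of $S$ that is not adjacent to $L$ is adjacent to the tripod. So $|N|=3$, and (\ref{nog}) suffices.

In the second case $S=\{v,w\}$, where $w$ has degree $2$ and $v$ has two neighbors in the tripod $L'$. These two neighbors form an avoidable set of $L'$, and the edge from $v$ to $L$ is a bridge of $G-w$. With $X$ the set of terminals of $L$, it follows that
$$\ur(G[V_3(G)])\geq \ur(L[V_3(L)\cup X])+\ur(L')+1.$$
As $L'\in\{G_2,G_4\}$, this gives $p(G)\geq p(L,X)-4$. By (i), $p(L,X)\geq 5$.
\end{proof}

\begin{claim}\label{c6}
$g=0$.
\end{claim}
\begin{proof}
If $g<0$, then the total weight is $3$. So $S=\{v,w\}$, and there are three pieces $L_1,L_2,L_3$, all of them links. Choose such a barrier and the numbering so that $n(L_1)$ is maximum. By the girth condition, we may assume that $L_3$ is not trivial. Let $X$ be its set of terminals, and let $L=G-L_3$.

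Since $L_3$ has an optimal matching missing a terminal, $\ur(G)\geq \ur(L)+\ur(L_3)$. Thus $\ur(L)\leq \ur(L_1)+\ur(L_2)+1$. Matching $v$ into $L_2$ yields a uniquely restricted matching of this size that misses $w$ and any prescribed vertex of $L_1$. By symmetry, $L$ is critical, and $\{v,w\}$ is a bad pair of $L$.
Moreover, $\ur(G-X)=\ur(L)+\ur(L_3)-1=\ur(G)-1$.
Hence $X$ extends to a barrier that has $L$ as a non-trivial link. Its gain is negative by Claims \ref{c4} and \ref{c5}, contrary to the choice of $L_1$.
\end{proof}

Let $u$ be any vertex of degree $2$. By Lemma \ref{l1}(i), $N_G(u)$ is not avoidable, so it extends to a barrier $S$ that has $u$ as a trivial link. Since $g=0$, there is a large piece $L$, and $e(L)\geq 3$ by Claims \ref{c3} and \ref{c5}. The total weight is $6$, so $f(L)=f(G)$ and there are three possibilities. The stated inequalities come from Claim \ref{c1}.
\begin{enumerate}[(a)]
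\item $L=G-N_G[u]$, and both neighbors of $u$ have degree $3$. Here $p(G)\geq p(L)$.
\item $L=G-N_G[u]$, and $u$ has a neighbor $v$ of degree $3$ and a neighbor $w$ of degree $2$. Here $p(G,\{w\})\geq p(L)+1$.
\item $G-L$ is a $6$-cycle formed by $S$ and three trivial links, and every vertex of $S$ has a neighbor in $L$. Here $p(G)\geq p(L)+1$.
\end{enumerate}

\begin{claim}\label{c7}
$L$ satisfies (ii) and (iii) with $\epsilon(G)$ in place of $\epsilon(L)$.
\end{claim}
\begin{proof}
Otherwise, $G$ is not bipartite, while $L$ is bipartite and has no bad pair. So both partite sets of $L$ contain terminals. Let $Y$ be the set of terminals in one of them, chosen so that $|Y|\leq 2$.
Let $M$ consist of an optimal matching of $L$ missing $Y$, an edge $yy'$ with $y\in Y$ and $y'\in S$, and, for every other vertex of $S$, its edge to the trivial link that it shares with $y'$.

Since $|M|=\ur(G)+1$, there is an $M$-alternating cycle. The covered vertices outside $L$ induce a path, so the cycle enters and leaves $L$, along a path between two covered terminals. If one end of this path is $y$, then it has even length, but its ends lie in different partite sets. Otherwise it has odd length, but its ends lie in the same partite set. Both are impossible.
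\end{proof}

By Claim \ref{c7} and (\ref{low}), case (c) does not occur. If $x\neq u$ has degree $2$ and is within distance $2$ of $u$, then (b) holds and $x=w$, because the terminals of $L$ have degree $3$ in $G$. As $u$ was arbitrary, $G$ satisfies (iii). Therefore $p(G)<\epsilon(G)$, which excludes (a).

So (b) holds. Let $y$ be the neighbor of $w$ in $L$. An edge from $v$ to $L$ can be added to every uniquely restricted matching of $L[V_3(L)\cup\{y\}]$, which gives $p(G)\geq p(L,\{y\})-1$.
By Claim \ref{c7}, the distance in $L$ from $y$ to the other terminals is at least $3$. Hence $G'=G-\{u,w\}+vy$ has girth at least $5$.
By Lemma \ref{l1}(iii), $\ur(G')=\ur(G)-1=\ur(L)$. Since $G'-v=L$ is critical, so is $G'$.

If $G'$ is cubic, then $V_2(G)=\{u,w\}$ is avoidable by Claim \ref{c2}, and $p(G)=p(G,\{w\})>\epsilon(G)$, a contradiction. So $G'$ is not cubic. From $\ur(G[V_3(G)])\geq \ur(G'[V_3(G')])-1$ we obtain
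$$p(G)\geq p(G')+6.$$
Thus $p(G')<0$, and the choice of $G$ implies $G'\in\mathcal B$. In particular, $G$ is bipartite and $\epsilon(G)=0$.
By Theorem \ref{tfr}, the difference $\eta=\ur(G')-\ur(G'[V_3(G')])$ is at most $3$ for $G_1$ and $G_3$, and at most $1$ for the other graphs in $\mathcal B$. In all cases,
$$p(G')=\frac{3s(G')-n(G')-2}{6}-2\eta\geq -6.$$
Hence $p(G)\geq 0=\epsilon(G)$, the final contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
We write $n$, $s$, and $f$ for $n(G)$, $s(G)$, and $f(G)$. Inequality (\ref{new}) is equivalent to $68(f-1)-n+45s\geq 0$.

First, let $G$ be critical and not cubic. If $f=0$, then the inequality follows from the table in Theorem \ref{tfr}. Let $f\geq 1$. Since $\ur(G[V_3(G)])\leq\ur(G)$, we have $6p(G)\leq 56(f-1)-n+3s+54$, and so
$$68(f-1)-n+45s\geq 6p(G)+12(f-1)+42s-54.$$
By Theorem \ref{t3}(ii), this is non-negative if $s\geq 2$ or $f\geq 2$. If $s=f=1$, then $G$ is not bipartite, because the degree sums of the partite sets would differ modulo $3$. So $p(G)\geq 2$, which suffices.

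Next, let $G$ be not critical, and take $A$ as in Lemma \ref{l1}(ii). The components of $G-A$ are critical and not cubic. Deleting a vertex decreases $15m-11n$ by at most $34$, so (\ref{new}) follows.

Finally, let $G$ be critical and cubic. Subdividing an edge twice gives a critical graph $G'$ with $\ur(G')=\ur(G)+1$. Applying (\ref{new}) to $G'$ yields $\ur(G)\geq (23n-52)/68$. If $n\geq 646$, then $f(G')\geq 1$, and $p(G')\geq 0$ gives $28\ur(G')\geq 8n(G')+m(G')-9$. That is,
\[
\ur(G)\geq\frac{19n-38}{56}\geq \frac{23n}{68}.\qedhere
\]
\end{proof}

\section{Proofs of Theorem \ref{t2} and Corollary \ref{cor}}

\begin{proof}[Proof of Theorem \ref{t2}]
We first note that every doubled tree $D$ satisfies $\ur(D)\geq (n(D)-2)/3$. This is clear for $K_{2,3}$. In any other doubled tree, deleting one of two identified leaves with the same neighbors gives a smaller doubled tree with one edge subdivided twice. So the bound follows by induction from Lemma \ref{l1}(iii).

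Let $\psi(R)=3\ur(R)-n(R)+t(R)$. This function is additive over components, and $t$ does not increase when vertices are deleted. Hence
\begin{itemize}
\item $\psi(R)\geq\psi(R-v)-1$ for every vertex $v$,
\item $\psi(R)\geq\psi(R-v)+2$ for every essential vertex $v$, and
\item $\psi(R)\geq\psi(R-\{x,y\})+1$ if $\{x,y\}$ is not avoidable, in particular if $xy$ is a bridge.
\end{itemize}
Let $G$ be a counterexample of least order. Then $\psi(G)\leq -2$. As the four excluded graphs are cubic, $\psi(R)\geq -1$ for every connected proper induced subgraph $R$. By the second rule, $G$ is critical, and so it is $2$-connected.

\begin{claim}\label{c8}
$G$ is cubic and $3$-connected.
\end{claim}
\begin{proof}
Call a pair $\{v,w\}$ {\it splitting} if $G-\{v,w\}$ has three components. Each of them then sends exactly one edge to each of $v$ and $w$.
If $x$ is essential in $G-y$, then $\psi(G-\{x,y\})\leq -3$, so $\{x,y\}$ is splitting.

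If the claim fails, then $G$ has a $2$-edge-cut. So $G-y$ has a bridge for some $y$, and Lemma \ref{l1}(i) gives a splitting pair $\{v,w\}$.
Let $L\neq K_1$ be a component of $G-\{v,w\}$, and let $x$ and $y$ be the neighbors of $v$ and $w$ in $L$. They are distinct, and $xv$ is a bridge of $G-y$. Hence $\{x,y\}$ or $\{v,y\}$ is splitting. The latter is not, since the other two neighbors of $v$ are connected through $w$. So $\{x,y\}$ is splitting, and two of its components lie in $L$.
Repeating this argument shows that $G$ is a doubled tree. But then $\psi(G)\geq -2+t(G)\geq -1$.
\end{proof}

Clearly $G\neq K_4$. By (\ref{old}), $G$ has a cycle $C$ of length at most $4$.

Suppose that $C=u_1u_2u_3$. The neighbors $u_i'$ of the vertices $u_i$ outside $C$ are distinct. Delete $u_1'$ and $u_2'$, and then the ends of the bridges $u_3u_3'$ and $u_1u_2$ in turn. The remaining graph has $\psi\leq -2$, and at most six edges leave it. By Claim \ref{c8}, it has exactly two components, each with $\psi=-1$ and with exactly one edge to each $u_i'$.

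In each such component $L$, the set $X$ of neighbors of $u_1'$ and $u_2'$ is avoidable. This is clear if $L=K_1$. Otherwise, $|X|=2$ and $L-X$ is connected by Claim \ref{c8}, so the third rule would give $\psi(L)\geq 0$ if $X$ were not avoidable.
Optimal matchings missing these sets, together with the three edges $u_iu_i'$, form a uniquely restricted matching. This gives $\psi(G)\geq 1$. So $G$ is triangle-free, and $C=u_1v_1u_2v_2$.

Suppose that $u_1$ and $u_2$ have a third common neighbor $v_3$. Since $G\neq K_{3,3}$, Claim \ref{c8} implies that the third neighbors of $v_1,v_2,v_3$ are distinct. Delete $u_1$ and $u_2$, and then the ends of the three pendant edges. The remaining graph has $\psi\leq -3$, but at most two components, a contradiction.

By symmetry, it follows that the neighbors $u_1',v_1',u_2',v_2'$ of the vertices of $C$ outside $C$ are distinct. Delete $v_1$ and $v_2$, and then the ends of the pendant edges $u_iu_i'$. The remaining graph has $\psi\leq -2$. As before, it has two components $L_1$ and $L_2$, where $L_i$ contains $v_i'$ and sends one edge to each of $u_1'$ and $u_2'$.
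Symmetrically, $u_1'$ and $u_2'$ lie in different components of $G-C-\{v_1',v_2'\}$.
If $L_i\neq K_1$, then, by Claim \ref{c8}, $L_i-v_i'$ is connected and contains neighbors of both $u_1'$ and $u_2'$, which is impossible. Hence $L_1$ and $L_2$ are single vertices, and $G=Q_3$, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
For $\Delta=3$, apply Theorem \ref{t2}. Let $\Delta\geq 4$ and $\phi(G)=\Delta\ur(G)-n(G)$. We show by induction that $\phi(G)\geq -1$, and that $\phi(G)\geq 0$ if $G$ is critical, is not $K_1$, and is not $\Delta$-regular.

If $v$ is essential, then $\phi(G)=\phi(G-v)+\Delta-1\geq -1$. So let $G\neq K_1$ be critical, and let $u$ be a vertex of minimum degree $\delta$, where $\delta\geq 2$ by Lemma \ref{l1}(i).
An edge at $u$ can be added to every uniquely restricted matching of $G'=G-N_G[u]$. Take $A$ for $G'$ as in Lemma \ref{l1}(ii), and let $I$ be the set of isolated vertices of $G'-A$. By induction,
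$$\phi(G)\geq \Delta-\delta-1+(\Delta-1)|A|-|I|.$$
Every vertex of $I$ has at most one neighbor in $N_G(u)$, so $(\delta-1)|I|\leq\Delta|A|$. This proves both statements if $\delta\geq 3$ or $|A|\leq 1$. If $\delta=2$ and $|A|\geq 2$, then $2|I|\leq \Delta|A|+2(\Delta-1)$ gives $\phi(G)\geq (\Delta/2-1)|A|-2\geq 0$.
\end{proof}

\end{document}
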